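# Quillen's Theorem A for strict ∞-categories: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The purpose of this paper is to give a short proof of the Theorem A of Ara and Maltsiniotis for strict ∞-categories, in its general form: relative to a base, for a triangle that commutes up to an oplax transformation. The theorem is reduced to two deformation retractions of simplicial sets, both obtained from one endomorphism of the chain complex of a prism. No bisimplicial sets, joins or higher oplax transformations are needed.

**Keywords.** Strict ∞-categories, Street nerve, augmented directed complexes, oplax transformations, slices, comma construction, Theorem A.

## Introduction

### Higher categories and homotopy types

Street's orientals [19] attach to each strict ∞-category $C$ a simplicial set $NC$, its *nerve*, which is the usual nerve when $C$ is a category. A strict ∞-functor is a *Thomason equivalence* if its nerve is a weak homotopy equivalence. By a theorem of Gagna [9], inverting these ∞-functors yields the homotopy category of spaces. A recent preprint [14] constructs the corresponding model structure.

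For categories, the basic criterion for being a Thomason equivalence is Quillen's Theorem A [15]. Versions for 2-categories are due to Bullejos and Cegarra [6], del Hoyo [8] and Chiche [7]. Ara and Maltsiniotis [3] proved it in all dimensions. Their theorem concerns strict ∞-functors $u:A\to B$, $v:A\to C$, $w:B\to C$ and an oplax transformation $v\Rightarrow wu$. It states that $u$ is a Thomason equivalence whenever all the induced ∞-functors between slices $c\backslash A\to c\backslash B$ are.

There are also versions in weak settings, among them those of Heuts and Moerdijk [12] for quasi-categories, of Leoncini [13] for weakly enriched categories, and of Gepner and Heine [10] for $(\infty,\infty)$-categories. The last is a cofinality criterion derived from a theory of the Grothendieck construction. None of these is used here.

### The earlier proofs

The proof in [3] follows Quillen's bisimplicial argument, which leads to three substantial verifications. The nerve of a slice must be identified with a simplicial slice, by an induction on the cells of the orientals. The oplax transformation must be converted into a map of bisimplicial sets. Finally, the simplicial slice under a simplex must be retracted onto the slice under its last vertex, by a long case analysis.

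The second proof of Ara and Maltsiniotis [4] treats commutative triangles by the theory of the join [5]. It then reaches the general case by showing that the comma construction is a sesquifunctor, which involves oplax 2-transformations and Gray ∞-categories.

The work closest to ours is Ara's proof of Theorem B [2]. He factors an ∞-functor through a comma ∞-category and studies its base changes to simplices, using contractions of the orientals and the sesquifunctoriality theorem of [4]. He deduces the non-relative case of Theorem A. We take this way of organizing the argument from him, and the two assertions of our Proposition 5.3 are in substance contained in [2] and [4].

We add two things. First, these two assertions give the full Theorem A directly, by an induction on skeleta, and the oplax transformation in the triangle requires no extra work. Second, both assertions follow from an elementary operation that shortens an oplax transformation between two simplices (Lemma 6.1). Thus none of the three verifications of [3] arises, and neither joins nor sesquifunctoriality are needed. Besides standard facts on simplicial weak equivalences, we use only the constructions required to state the theorem.

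### Contents of the paper

Section 1 outlines the argument for categories. Section 2 contains the one simplicial lemma that we need. Sections 3 and 4 recall the definitions of the Street nerve, oplax transformations and slices. In Section 5 the theorem is stated and reduced to two homotopies, which are constructed in Section 6. A reader who knows the definitions needs only Lemma 2.2 and Sections 5 and 6.

## 1. Theorem A for categories

This section is only a guide. Nothing later depends on it.

**1.1.** For a functor $v:A\to C$, let $C{\downarrow}v$ be the category of pairs $(a,\ g:c\to v(a))$. It projects to $A$ and to $C$, and its fibre over an object $c$ of $C$ is the slice $c\backslash A$. It has two properties.

(a) The projection to $A$ is a homotopy equivalence, because of the natural map $(a,g)\to(a,1_{v(a)})$.

(b) The part of $C{\downarrow}v$ lying over a simplex $z_0\to\dots\to z_m$ of $C$ retracts by deformation onto $z_0\backslash A$. The retraction precomposes $g:z_j\to v(a)$ with $z_0\to z_j$.

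A natural transformation $v\Rightarrow wu$ induces a functor $C{\downarrow}v\to C{\downarrow}w$ over $C$. Suppose it is a weak equivalence on each fibre. By (b) it is one over each simplex, and so it is one globally. By (a), $u$ is then a weak equivalence.

**1.2.** An $n$-simplex of the nerve of $C{\downarrow}v$ is a ladder with rungs $g_0,\dots,g_n$. The homotopy in (a) replaces the rungs by identities from some index onwards. This is the operation that we shall extend to ∞-categories.

From now on, ∞-categories are small and strict, and ∞-functors are strict. They form the category $\infty\text{-}\mathcal Cat$.

## 2. Simplicial preliminaries

**2.1.** We write $\Delta_n$ for the ordered set $\{0<\dots<n\}$, and also for the associated category and the representable simplicial set. Maps $\Delta_n\to\Delta_m$ are always order-preserving, and a constant map is denoted by its value.

A homotopy $h:\Delta_1\times X\to X$ assigns an $n$-simplex $h(\varphi;x)$ to each $\varphi:\Delta_n\to\Delta_1$ and $x\in X_n$, in such a way that $\psi^*h(\varphi;x)=h(\varphi\psi;\psi^*x)$ for all $\psi:\Delta_{n'}\to\Delta_n$.

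We use the following standard facts [11]. Weak equivalences of simplicial sets satisfy two out of three and include the homotopy equivalences. They are stable under sums and under colimits of sequences of monomorphisms. An objectwise weak equivalence between diagrams of the form $X_1\leftarrow X_0\hookrightarrow X_2$ induces a weak equivalence of pushouts (the gluing lemma).

The next lemma is well known.

**Lemma 2.2.** *Let $f:X\to Y$ be a map of simplicial sets over $Z$. If $\Delta_m\times_ZX\to\Delta_m\times_ZY$ is a weak equivalence for every simplex $\Delta_m\to Z$, then $f$ is a weak equivalence.*

*Proof.* Call a simplicial set $K$ over $Z$ *good* if $K\times_Zf$ is a weak equivalence. The functors $-\times_ZX$ and $-\times_ZY$ preserve colimits and monomorphisms. So good objects are closed under sums, pushouts along monomorphisms and unions of increasing sequences.

The empty simplicial set and all simplices are good. If $K$ has dimension $m$, it is the pushout of a diagram
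$$\mathrm{sk}_{m-1}K\longleftarrow\coprod\partial\Delta_m\hookrightarrow\coprod\Delta_m ,$$
so it is good by induction on $m$. Hence $Z$, the union of its skeleta, is good. ∎

## 3. Background on augmented directed complexes

**3.1.** An *augmented directed complex* [17] is a non-negatively graded chain complex $K$ of abelian groups, with an augmentation $K_0\to\mathbb Z$ and, in each degree, a submonoid of chains called *positive*. Morphisms are the chain maps that preserve the augmentation and the positive chains.

The tensor product $K\otimes L$ has the differential $d(x\otimes y)=dx\otimes y+(-1)^{|x|}x\otimes dy$ and the product augmentation. Its positive chains are the sums of tensors of positive chains.

Steiner [17] defines a functor $\nu$ from augmented directed complexes to $\infty\text{-}\mathcal Cat$. We shall not need the description of the cells of $\nu K$.

**3.2.** Let $\mathsf c\Delta_n$ be the normalized chain complex of $\Delta_n$. Its basis consists of the tuples $[i_0,\dots,i_p]$ with $0\le i_0<\dots<i_p\le n$. The positive chains are the sums of basis elements, and each vertex has augmentation $1$. A weakly increasing tuple with a repeated entry stands for $0$. With this convention, the formulas
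$$d[i_0,\dots,i_p]=\sum_{k=0}^p(-1)^k[i_0,\dots,\widehat{i_k},\dots,i_p]\quad(p>0),\qquad
\mathsf c\psi\,[i_0,\dots,i_p]=[\psi(i_0),\dots,\psi(i_p)]$$
hold for all weakly increasing tuples and all $\psi:\Delta_n\to\Delta_m$. We put $d=0$ in degree $0$.

The *orientals* are the cosimplicial ∞-category given by $\mathcal O_n=\nu(\mathsf c\Delta_n)$ and $\mathcal O_\psi=\nu(\mathsf c\psi)$ (see [17, 18]). One has $\mathcal O_0=\Delta_0$ and $\mathcal O_1=\Delta_1$. The *Street nerve* is defined by $(NC)_n=\mathrm{Hom}(\mathcal O_n,C)$. It preserves limits.

The *strong Steiner complexes* are those with a unital and strongly loop-free basis in the sense of [17]. They form a full subcategory that contains the $\mathsf c\Delta_n$ and is closed under $\otimes$ [17, Examples 3.8 and 3.10]. As in [3], the following result serves as the definition of the Gray tensor product, which goes back to [1].

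**Theorem 3.3** ([5, Theorem A.15]). *Up to monoidal isomorphism, $\infty\text{-}\mathcal Cat$ has a unique biclosed monoidal structure $\otimes$ for which the restriction of $\nu$ to strong Steiner complexes is a strong monoidal functor.*

We may therefore identify $\Delta_1\otimes\mathcal O_n$ with $\nu(\mathsf c\Delta_1\otimes\mathsf c\Delta_n)$. This identification is natural in $\Delta_n$, and it respects the two end inclusions and the projection to $\mathcal O_n$.

## 4. Oplax transformations and slices

**4.1.** Let $x,y:T\to C$ be ∞-functors. An *oplax transformation* $\tau:x\Rightarrow y$ is an ∞-functor $\tau:\Delta_1\otimes T\to C$ that restricts to $x$ on $\{0\}\otimes T$ and to $y$ on $\{1\}\otimes T$. The identity $1_y$ is the projection $\Delta_1\otimes T\to T$ followed by $y$. For $f:T'\to T$ and $g:C\to C'$, we put $\tau*f=\tau\circ(1\otimes f)$ and $g*\tau=g\circ\tau$.

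Given also $\sigma:y\Rightarrow y'$, the *vertical composite* $\sigma\cdot\tau:x\Rightarrow y'$ is
$$\Delta_1\otimes T\longrightarrow(\Delta_1\amalg_{\Delta_0}\Delta_1)\otimes T\simeq(\Delta_1\otimes T)\amalg_T(\Delta_1\otimes T)\xrightarrow{(\sigma,\tau)}C .$$
The first map is induced by the composite of the two consecutive arrows of $\Delta_1\amalg_{\Delta_0}\Delta_1$. Functoriality of $\otimes$ gives
$$(\sigma\cdot\tau)*f=(\sigma*f)\cdot(\tau*f),\qquad\sigma\cdot1_y=\sigma.\tag{4.1.1}$$

**4.2.** Let $v:A\to C$ be an ∞-functor. The *comma ∞-category* $C{\downarrow}v$ of [4] is defined by the natural bijection
$$\mathrm{Hom}(T,\,C{\downarrow}v)\simeq\{(a,\tau)\mid a:T\to A,\ \ \tau\text{ an oplax transformation with target }va\}.$$
It exists: it is the fibre product $R(C)\times_CA$, where $R$ is the right adjoint of $\Delta_1\otimes-$. There are two projections
$$p_A:C{\downarrow}v\to A,\quad(a,\tau)\mapsto a,\qquad\qquad q:C{\downarrow}v\to C,\quad(a,\tau)\mapsto\text{the source of }\tau .$$
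For an object $c$ of $C$, the *slice* $c\backslash A$ is the fibre of $q$ over $c$. Thus an ∞-functor $T\to c\backslash A$ is a pair $(a,\ \tau:c\Rightarrow va)$, where $c$ also denotes the constant ∞-functor.

**Remark 4.3.** Oplax transformations and slices can also be described cell by cell. The descriptions agree with those above by [5, Corollary B.2.6] and [4, Proposition 7.1]. We never use them. In [3] too, the ∞-functors $c\backslash A\to c\backslash B$ in the statement of the theorem are defined by means of 4.1 and the universal property of the slice.

## 5. The ∞-categorical Theorem A

**5.1.** Let $\mathcal T$ be a triangle consisting of ∞-functors and an oplax transformation
$$u:A\to B,\qquad v:A\to C,\qquad w:B\to C,\qquad\alpha:v\Rightarrow wu .$$
By (4.1.1), the assignment $(a,\tau)\mapsto(ua,\ (\alpha*a)\cdot\tau)$ is natural in $T$. So it defines an ∞-functor
$$U:C{\downarrow}v\longrightarrow C{\downarrow}w,\qquad\text{with}\quad qU=q\quad\text{and}\quad p_BU=up_A .$$
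We write $c\backslash\mathcal T:c\backslash A\to c\backslash B$ for its restriction to the fibres over $c$. This is the ∞-functor of [3, 5.1].

**Theorem 5.2** (Ara–Maltsiniotis). *If $c\backslash\mathcal T$ is a Thomason equivalence for every object $c$ of $C$, then $u$ is a Thomason equivalence.*

The theorem follows from a statement about a single ∞-functor, which is proved in Section 6.

**Proposition 5.3.** *Let $v:A\to C$ be an ∞-functor.*

(a) *The projection $p_A:C{\downarrow}v\to A$ is a Thomason equivalence.*

(b) *Let $z$ be an $m$-simplex of $NC$, with initial vertex $z_0$. The inclusion of the fibre over the vertex $0$,*
$$N(z_0\backslash A)\hookrightarrow\Delta_m\times_{NC}N(C{\downarrow}v),$$
*is a weak equivalence.*

*Proof of Theorem 5.2.* For each simplex $z:\Delta_m\to NC$, the map $NU$ induces a commutative square
$$\begin{array}{ccc}
N(z_0\backslash A)&\xrightarrow{\ N(z_0\backslash\mathcal T)\ }&N(z_0\backslash B)\\
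\big\downarrow&&\big\downarrow\\
\Delta_m\times_{NC}N(C{\downarrow}v)&\longrightarrow&\Delta_m\times_{NC}N(C{\downarrow}w).
\end{array}$$
The top map is a weak equivalence by hypothesis, and the vertical maps are weak equivalences by 5.3(b). Hence so is the bottom map. By Lemma 2.2, $U$ is a Thomason equivalence. Since $p_BU=up_A$, it follows from 5.3(a) that $u$ is one too. ∎

## 6. The two simplicial homotopies

Write $e=[0,1]\in\mathsf c\Delta_1$ and $P_n=\mathsf c\Delta_1\otimes\mathsf c\Delta_n$. Throughout this section, $b=[i_0,\dots,i_p]$ ranges over the basis of $\mathsf c\Delta_n$. The complex $P_n$ has the basis $[0]\otimes b$, $[1]\otimes b$, $e\otimes b$, and
$$[0]\otimes b=[1]\otimes b-d(e\otimes b)-e\otimes db.\tag{$*$}$$
So the elements $[1]\otimes b$, $e\otimes b$, $d(e\otimes b)$ also form a basis of the underlying graded group. Consequently, *to give a chain map out of $P_n$ is to give a chain map on $[1]\otimes\mathsf c\Delta_n$ together with arbitrary images, of the right degree, for the elements $e\otimes b$.* Its values on the elements $[0]\otimes b$ are then given by $(*)$.

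**Lemma 6.1.** *To each oplax transformation $\tau:x\Rightarrow y$ between ∞-functors $\mathcal O_n\to C$ and each $\varphi:\Delta_n\to\Delta_1$, one can assign an oplax transformation $\tau^\varphi$ with target $y$, in such a way that*

(a) *$\tau^0=\tau$ and $\tau^1=1_y$;*

(b) *$\tau^\varphi*\mathcal O_\psi=(\tau*\mathcal O_\psi)^{\varphi\psi}$ for every $\psi:\Delta_{n'}\to\Delta_n$.*

*Proof.* Given $b$, abbreviate $\varphi(i_k)$ to $\varphi_k$. Define a chain map $g_\varphi:P_n\to P_n$ by
$$g_\varphi([1]\otimes b)=[1]\otimes b,\qquad g_\varphi(e\otimes b)=(1-\varphi_0)\,e\otimes b.\tag{6.1.1}$$
Every face of $b$ begins with $i_0$, except $b'=[i_1,\dots,i_p]$. Therefore
$$g_\varphi(e\otimes db)=(1-\varphi_0)\,e\otimes db-(\varphi_1-\varphi_0)\,e\otimes b' .$$
Here and below, the term in $b'$ is omitted when $p=0$. Applying $g_\varphi$ to $(*)$, we obtain
$$\begin{aligned}
g_\varphi([0]\otimes b)&=[1]\otimes b-(1-\varphi_0)\bigl([1]\otimes b-[0]\otimes b\bigr)+(\varphi_1-\varphi_0)\,e\otimes b'\\
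&=[\varphi_0]\otimes b+[\varphi_0,\varphi_1]\otimes b'.
\end{aligned}\tag{6.1.2}$$
So $g_\varphi$ sends basis elements to positive chains and vertices to vertices. It is thus a morphism of augmented directed complexes, and we put
$$\tau^\varphi=\tau\circ\nu(g_\varphi).$$
The target of $\tau^\varphi$ is $y$, because $g_\varphi$ fixes $[1]\otimes\mathsf c\Delta_n$.

The map $g_0$ is the identity, and $g_1$ is the projection to $\mathsf c\Delta_n$ followed by the inclusion of the end $1$. This proves (a).

For (b), we need $g_\varphi\circ(1\otimes\mathsf c\psi)=(1\otimes\mathsf c\psi)\circ g_{\varphi\psi}$. For $b$ in the basis of $\mathsf c\Delta_{n'}$, both chain maps send $[1]\otimes b$ to $[1]\otimes\mathsf c\psi(b)$, and $e\otimes b$ to $(1-\varphi\psi(i_0))\,e\otimes\mathsf c\psi(b)$. Hence they are equal. ∎

**6.2. Proof of Proposition 5.3(a).** The projection $p_A$ has the section $s:a\mapsto(a,1_{va})$. An $n$-simplex of $N(C{\downarrow}v)$ is a pair $(a,\tau)$ as in 4.2, with $T=\mathcal O_n$. By Lemma 6.1, the formula
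$$h(\varphi;a,\tau)=(a,\tau^\varphi)$$
defines a homotopy from the identity of $N(C{\downarrow}v)$ to $N(sp_A)$. So $Np_A$ is a homotopy equivalence. ∎

For $\xi:\Delta_n\to\Delta_m$ and $\varphi:\Delta_n\to\Delta_1$, define $\xi_\varphi:\Delta_n\to\Delta_m$ by $\xi_\varphi(i)=\varphi(i)\,\xi(i)$. The assignment $(\varphi;\xi)\mapsto\xi_\varphi$ is the usual contraction of $\Delta_m$ onto its vertex $0$.

**Lemma 6.3.** *There are oplax transformations $\gamma_{\varphi,\xi}:\mathcal O_{\xi_\varphi}\Rightarrow\mathcal O_\xi$ such that*

(a) *$\gamma_{\varphi,\xi}$ is an identity if $\varphi=1$, and also if $\varphi=0$ and $\xi=0$;*

(b) *$\gamma_{\varphi,\xi}*\mathcal O_\psi=\gamma_{\varphi\psi,\,\xi\psi}$ for every $\psi:\Delta_{n'}\to\Delta_n$.*

*Proof.* Let $k_\xi:P_n\to\mathsf c\Delta_m$ be the cone with apex $0$, that is, the chain map with
$$k_\xi([1]\otimes b)=[\xi(i_0),\dots,\xi(i_p)],\qquad k_\xi(e\otimes b)=[0,\xi(i_0),\dots,\xi(i_p)].$$
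By $(*)$, it sends $[0]\otimes b$ to $[0]$ if $p=0$, and to $0$ if $p>0$. It is therefore a morphism of augmented directed complexes, and $\nu(k_\xi)$ is an oplax transformation with target $\mathcal O_\xi$. Put
$$\gamma_{\varphi,\xi}=\nu(k_\xi)^\varphi=\nu(k_\xi g_\varphi).$$
By (6.1.2),
$$k_\xi g_\varphi([0]\otimes b)=\begin{cases}
[\xi(i_0),\dots,\xi(i_p)]&\text{if }\varphi_0=1,\\
[0]&\text{if }\varphi_0=0,\ p=0,\\
[0,\xi(i_1),\dots,\xi(i_p)]&\text{if }\varphi_0=0,\ p>0,\ \varphi_1=1,\\
0&\text{if }\varphi_0=0,\ p>0,\ \varphi_1=0.
\end{cases}$$
In each case this is $[\xi_\varphi(i_0),\dots,\xi_\varphi(i_p)]$. So the source of $\gamma_{\varphi,\xi}$ is $\mathcal O_{\xi_\varphi}$.

Assertion (a) follows from 6.1(a), since for $\xi=0$ the map $k_\xi$ factors through the projection $P_n\to\mathsf c\Delta_n$. Assertion (b) follows from 6.1(b) and the equality $k_\xi\circ(1\otimes\mathsf c\psi)=k_{\xi\psi}$. ∎

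**6.4. Proof of Proposition 5.3(b).** Regard $z$ as an ∞-functor $\mathcal O_m\to C$. An $n$-simplex of $\Delta_m\times_{NC}N(C{\downarrow}v)$ is a triple
$$(\xi:\Delta_n\to\Delta_m,\quad a:\mathcal O_n\to A,\quad\tau:z\mathcal O_\xi\Rightarrow va),$$
and $N(z_0\backslash A)$ consists of the triples with $\xi=0$. Put
$$H(\varphi;\xi,a,\tau)=\bigl(\xi_\varphi,\ a,\ \tau\cdot(z*\gamma_{\varphi,\xi})\bigr).$$
The third entry goes from $z\mathcal O_{\xi_\varphi}$ to $va$, so this is again such a triple. By 6.3(b), (4.1.1) and the equality $\xi_\varphi\psi=(\xi\psi)_{\varphi\psi}$, the map $H$ is a simplicial homotopy.

The map $H(0;-)$ takes its values in $N(z_0\backslash A)$. By 6.3(a) and (4.1.1), it is the identity on $N(z_0\backslash A)$, and $H(1;-)$ is the identity everywhere. Hence $N(z_0\backslash A)$ is a deformation retract. ∎

This completes the proof of Theorem 5.2.

**Remark 6.5.** The right-hand side of (6.1.2) is the Alexander–Whitney diagonal of $b$ followed by $\mathsf c\varphi\otimes1$. That diagonal is the known means of turning an oplax transformation into a simplicial homotopy (see [4, Appendix A]), and $g_\varphi$ extends the resulting map from one end of the prism to the whole prism. The cone $k_\xi$ is the classical contraction of the chain complex of a simplex. For contractions of the orientals, see [4, Section 5] and the appendix of [2].

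**Remark 6.6.** The homotopy $H$ also gives Ara's Theorem B. Suppose that, for every 1-cell $c\to c'$ of $C$, the precomposition ∞-functor $c'\backslash A\to c\backslash A$ is a Thomason equivalence. On the fibre over a vertex $j$ of $\Delta_m$, the retraction $H(0;-)$ is precomposition with the edge $z_0\to z_j$ of $z$. So the inclusion of each such fibre in $\Delta_m\times_{NC}N(C{\downarrow}v)$ is a weak equivalence. By Rezk's criterion [16], in the form stated in [2, Section 1], this condition implies that the fibres of $Nq$ are its homotopy fibres. Since $v=qs$ and $s$ is a Thomason equivalence, $N(c\backslash A)$ is the homotopy fibre of $Nv$ over $c$.
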